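\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Hc}{\mathcal{H}}

\title{Cutting the Cayley graph of $H\wr\Z$:\\ proper actions and Hilbert space compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Stalder and Valette that $H\wr\Z$ acts metrically properly on a space with walls, or on a CAT(0) cube complex, whenever $H$ does. It consists in counting the edges of $\Z$ that a path in the Cayley graph cannot avoid crossing. The same count yields their bounds on the (equivariant) Hilbert space compression of $H\wr\Z$, in a stronger form.
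\end{abstract}

\section*{Introduction}

Following Haglund and Paulin \cite{HP}, a \emph{space with walls} is a set $X$ with a set of partitions into two \emph{half-spaces}, such that the number $w(u,v)$ of partitions (\emph{walls}) separating two points $u,v$ is always finite. The vertex set of a CAT(0) cube complex is an example. Indeed, by Sageev \cite[Section 4]{Sag}, each hyperplane divides the vertices into two classes, and the number of hyperplanes separating two vertices is their distance in the $1$-skeleton. This is the only outside result used in the proofs of the two theorems below. Actions are assumed to preserve the walls or the cubes, and cube complexes may be infinite-dimensional.

The main result of Stalder and Valette \cite{SV} is the following.

\begin{Thm}\label{Proper}
If a group $H$ has a metrically proper action on a space with walls or on a CAT(0) cube complex, then $H\wr\Z$ has metrically proper actions of both kinds.
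\end{Thm}

Their second result concerns the compression exponents of Guentner and Kaminker \cite{GK}. Let $H$ be a group with a possibly infinite generating set $S$ and word length $|\cdot|$. Its \emph{Hilbert space compression} $R(H,S)$ is the supremum of the $\alpha\in[0,1]$ for which some map $f$ from $H$ to a Hilbert space satisfies
\begin{equation}\label{comp}
c\,|g^{-1}h|^\alpha\leqslant\|f(g)-f(h)\|\leqslant C\,|g^{-1}h|\qquad(g\neq h)
\end{equation}
with constants $c,C>0$. Allowing only maps which are equivariant for an affine isometric action of $H$ defines the \emph{equivariant compression} $R_H(H,S)$. We equip $\Gamma=H\wr\Z$ with the generating set $\Sigma=S\cup\{s\}$, where $s$ generates $\Z$.

\begin{Thm}\label{Compr}
For every group $H$ and every generating set $S$,
\begin{align*}
R(H,S)\geqslant R(\Gamma,\Sigma)&\geqslant\min\{R(H,S),\tfrac12\},\\
R_H(H,S)\geqslant R_\Gamma(\Gamma,\Sigma)&\geqslant\min\{R_H(H,S),\tfrac12\}.
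\end{align*}
\end{Thm}

For $t\in[0,1]$, the number $\min\{t,\frac12\}$ is at least each of $\frac{t}{t+1}$, $\frac{t}{2t+1}$ and $t-\frac12$. All the lower bounds of \cite[Theorem 0.2 and Corollary 0.3]{SV} follow, with no need for amenability in the last one:

\begin{Cor}
Writing $R=R(H,S)$ and $R_H=R_H(H,S)$, one has
\[
R(\Gamma,\Sigma)\geqslant\frac{R}{R+1},\qquad
R_\Gamma(\Gamma,\Sigma)\geqslant\max\Big\{R_H-\frac12,\ \frac{R_H}{2R_H+1},\ \frac{R_H}{R_H+1}\Big\}.
\]
\end{Cor}

The proofs in \cite{SV} rest on distance formulas in two Bass--Serre trees. The shortest route to Theorem \ref{Proper} that we know in the literature is due to Cornulier, Stalder and Valette. It appears in \cite{CSV08} for finite $H$, and in \cite{CSV12} and \cite[Theorem 5.C.3]{Cor} in general, and it allows other groups in place of $\Z$. There, half-spaces are written down by prescribing a lamp configuration outside a half-space of the base group. Finiteness, invariance and properness are checked on this description, and a cube complex is obtained from the cubulation theorem of \cite{CN,Nic}. Genevois \cite{Gen} gave another proof, by building a median graph. For finitely generated $H$, the first line of Theorem \ref{Compr} follows from work of Naor and Peres \cite[Theorem 1.2]{NP}, which goes through an embedding of $(\Z/2\Z)\wr\Z$ and a randomization of the lamps.

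What we offer is a simpler argument. We delete from the Cayley graph of $\Gamma$ the edges lying over one edge of $\Z$, and take connected components. These turn out to be the half-spaces of \cite{CSV08}, but we never have to determine them. Invariance holds because $\Gamma$ permutes the deleted sets, and finiteness because a path has finitely many edges. Properness comes from a single fact: a lamp cannot be changed without being visited. The resulting three-line Lemma \ref{key} gives both theorems, with no trees, no exact length formula, no cubulation and no distinction of cases.

The remaining ingredients are borrowed. Producing walls by deleting edges is a classical device (see \cite{Sag,Wise}). Commensurated subsets and the associated cube are standard \cite{NR,Cor}. Recording each lamp in a separate coordinate is done in \cite{SV}, and the splitting of the word length used in Section \ref{Hcomp} is as in \cite[Section 3]{NP}.

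\section{Preliminaries: wreath products and cuts}

An element of $\Gamma=H\wr\Z$ is a pair $\gamma=(\lambda,n)$, where $\lambda:\Z\to H$ is finitely supported and $n\in\Z$. We call $\lambda_i$ the \emph{lamp} at $i$, and $n$ the \emph{position}. The product is
\[
(\lambda,n)(\mu,p)=\big((\lambda_i\mu_{i-n})_{i\in\Z},\,n+p\big).
\]
We identify $H$ with the lamp group at $0$, and set $s=(1,1)$. Fix a generating set $S$ of $H$; for Theorem \ref{Proper}, $S=H$ will do. In the Cayley graph of $(\Gamma,\Sigma)$, the vertex $x$ is joined to $xt$ for $t\in\Sigma^{\pm1}$. So a step either moves the position by $\pm1$, or multiplies the lamp at the current position by an element of $S^{\pm1}$.

\begin{Def}
For $k\in\Z$, the \emph{cut} $E_k$ is the set of edges between a vertex of position $k$ and a vertex of position $k+1$. We let $N(\gamma)$ be the number of cuts met by every path from $1$ to $\gamma$.
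\end{Def}

\begin{Lem}\label{key}
Let $\gamma=(\lambda,n)$. Then $N(\gamma)\leqslant|\gamma|$, and the interval $[-N(\gamma),N(\gamma)]$ contains $n$ and the support of $\lambda$.
\end{Lem}

\begin{proof}
The cuts are disjoint, so a path of length $|\gamma|$ meets at most $|\gamma|$ of them. If $i=n$ or $\lambda_i\neq1$, every path from $1$ to $\gamma$ visits position $i$, and therefore meets the $|i|$ cuts between $0$ and $i$.
\end{proof}

A \emph{piece} is a pair $(k,P)$, where $P$ is a connected component of the Cayley graph with the edges of $E_k$ deleted. Left multiplication by $(\lambda,n)$ is a graph automorphism taking $E_k$ to $E_{k+n}$, so $\Gamma$ acts on the set $\Pc$ of pieces. Let $A(x)$ be the set of pieces $(k,P)$ with $x\in P$; it has one element for each $k$. The $k$-th elements of $A(1)$ and $A(\gamma)$ differ exactly when every path from $1$ to $\gamma$ meets $E_k$. Hence, for $\gamma,x,y\in\Gamma$,
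\begin{equation}\label{count}
\gamma A(x)=A(\gamma x),\qquad \#\big(A(x)\sd A(y)\big)=2N(x^{-1}y).
\end{equation}

The following rough estimate is needed only for Theorem \ref{Compr}.

\begin{Lem}\label{length}
For $\gamma=(\lambda,n)$, one has $\sum_i|\lambda_i|\leqslant|\gamma|\leqslant5N(\gamma)+\sum_i|\lambda_i|$.
\end{Lem}

\begin{proof}
A step changes $\sum_i|\lambda_i|$ by at most $1$, which gives the first inequality. For the second, put $N=N(\gamma)$ and walk from $0$ to $-N$, then to $N$, then to $n$. By Lemma \ref{key}, this takes at most $5N$ steps and visits the whole support of $\lambda$. Setting the lamp at $i$ on the way takes $|\lambda_i|$ further steps.
\end{proof}

\section{Metrically proper actions}\label{Act}

An isometric action of a group $G$ on a (pseudo-)metric space is \emph{metrically proper}, or \emph{proper} for short, if for some (equivalently, any) point $b$ the sets $\{g:d(b,gb)\leqslant r\}$ are finite. On a space with walls, the distance is $w$. We recall the standard criterion, with its proof.

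\begin{Prop}\label{cube}
Let $G$ act on a set $\Omega$, and let $M\subset\Omega$. Assume that $\ell(g)=\#(M\sd gM)$ is finite for every $g$, and that $\{g:\ell(g)\leqslant r\}$ is finite for every $r$. Then $G$ acts properly on a CAT(0) cube complex and on a space with walls.
\end{Prop}

\begin{proof}
Let $Q$ be the set of functions $\Omega\to[0,1]$ which agree with $\one_M$ outside a finite set. It is a cube complex: the vertices are the $\{0,1\}$-valued functions, and a cell is obtained from a vertex by letting finitely many coordinates vary in $[0,1]$. Any two points lie in a common cell, so the path metric is the $\ell^2$-distance. Thus $Q$ is a convex subset of the affine Hilbert space $\one_M+\ell^2(\Omega)$, and in particular it is CAT(0). Its vertex set is a space with walls, with one wall $\{v(\omega)=0\}\sqcup\{v(\omega)=1\}$ for each $\omega\in\Omega$.

As $\ell$ is finite, $G$ acts on $Q$ by permuting coordinates, and this preserves cells and walls. Both actions are proper, because
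$\|\one_M-g\one_M\|^2=w(\one_M,g\one_M)=\ell(g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Proper}]
In a CAT(0) cube complex, the wall distance between vertices is the distance in the $1$-skeleton, so it is at least the CAT(0) distance. Under either hypothesis, then, $H$ acts properly on a space with walls $X$. Fix $b\in X$, and let $\Dc$ be the set of half-spaces of $X$.

The group $\Gamma$ acts on $\Z\times\Dc$ by $(\lambda,n)(i,D)=(i+n,\lambda_{i+n}D)$. Put
\[
\Omega=\Pc\sqcup(\Z\times\Dc),\qquad M=A(1)\sqcup\{(i,D):b\in D\}.
\]
For $\gamma=(\lambda,n)$ we have $\gamma M=A(\gamma)\sqcup\{(i,D):\lambda_ib\in D\}$. By (\ref{count}),
\[
\#(M\sd\gamma M)=2N(\gamma)+2\sum_{i\in\Z}w(b,\lambda_ib)<\infty .
\]
Suppose that this number is at most $r$. By Lemma \ref{key}, $n$ and the support of $\lambda$ lie in $[-r,r]$. Moreover, each $\lambda_i$ lies in the finite set $\{h:w(b,hb)\leqslant r\}$. Only finitely many $\gamma$ satisfy these conditions, so Proposition \ref{cube} applies.
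\end{proof}

\begin{Rem}
The argument does not owe its brevity to the choice of $\Z$. It also proves the theorem of Cornulier, Stalder and Valette for $H\wr G$, where $G$ acts properly on a space with walls $Y$. Fix $y\in Y$, and generate $H\wr G$ by $H\cup G$. To each wall $V$ of $Y$ attach the cut formed by the edges between positions $g,g'$ such that $V$ separates $gy$ from $g'y$.

These cuts are permuted by $H\wr G$. Each edge lies in finitely many of them, so $N$ is finite. A path from $1$ to $\gamma=(\lambda,g)$ visits every position $g'\in\{g\}\cup\operatorname{supp}\lambda$, so all these $g'$ belong to the finite set $\{g':w(y,g'y)\leqslant N(\gamma)\}$. This replaces Lemma \ref{key}, and the rest of the proof is unchanged, with $G\times\Dc$ in place of $\Z\times\Dc$.
\end{Rem}

\section{Hilbert space compression: Theorem \ref{Compr}}\label{Hcomp}

We keep the pieces, and replace the half-spaces of $X$ by an embedding of $H$.

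\begin{Prop}\label{embed}
Let $0<\alpha\leqslant\frac12$, and let $f:H\to\Hc$ satisfy (\ref{comp}). Then some map $\sigma$ from $\Gamma$ to a Hilbert space satisfies (\ref{comp}) with the same exponent $\alpha$. If $f$ is equivariant, so is $\sigma$.
\end{Prop}

\begin{proof}
Move the origin of $\Hc$ so that $f(1)=0$. Regard $\mathcal K=\one_{A(1)}+\ell^2(\Pc)$ as a Hilbert space with origin $\one_{A(1)}$, and define
\[
\sigma:\Gamma\to\mathcal K\oplus\ell^2(\Z,\Hc),\qquad
\gamma=(\lambda,n)\mapsto\big(\one_{A(\gamma)},\,(f(\lambda_i))_{i\in\Z}\big).
\]
Let $x=(\xi,p)$ and $y=(\eta,q)$. Write $\gamma=x^{-1}y=(\lambda,n)$, so that $\lambda_{i-p}=\xi_i^{-1}\eta_i$. By (\ref{count}),
\[
\|\sigma(x)-\sigma(y)\|^2=2N(\gamma)+\sum_i\|f(\xi_i)-f(\eta_i)\|^2 .
\]
By Lemmas \ref{key} and \ref{length}, this is at most $2|\gamma|+C^2\sum_i|\lambda_i|^2\leqslant(2+C^2)|\gamma|^2$.

In the other direction, the function $t\mapsto t^{2\alpha}$ is subadditive, and $t^{2\alpha}\leqslant t$ for integers $t\geqslant0$. So Lemma \ref{length} gives
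\[
|\gamma|^{2\alpha}\leqslant5N(\gamma)+\sum_i|\lambda_i|^{2\alpha}
\leqslant\max\{\tfrac52,c^{-2}\}\,\|\sigma(x)-\sigma(y)\|^2 .
\]

Finally, suppose that $f$ is equivariant, so that $f(h)=h\cdot0$. Let $\Gamma$ act on $\mathcal K$ by permuting coordinates, and on $\ell^2(\Z,\Hc)$ by $(\lambda,n)\cdot v=(\lambda_i\cdot v_{i-n})_{i\in\Z}$. These are affine isometric actions. The first is well defined by (\ref{count}), and the second because $\lambda$ is finitely supported. Since $\sigma(\gamma)=\gamma\cdot\sigma(1)$, the map $\sigma$ is equivariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Compr}]
By Lemma \ref{length}, the inclusion of $H$ in $\Gamma$ is isometric. Restricting maps and actions to $H$ gives the two upper bounds.

If $0<\alpha<\min\{R(H,S),\frac12\}$, then some $f$ satisfies (\ref{comp}) with exponent $\alpha$, since non-zero distances are at least $1$. Proposition \ref{embed} gives $R(\Gamma,\Sigma)\geqslant\alpha$, and the first lower bound follows (it is trivial if $R(H,S)=0$). The second is obtained in the same way, starting from an equivariant $f$.
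\end{proof}

\section{Hilbert space compression: examples}

We now drop the generating sets from the notation. Up to the value $\frac12$, the upper and lower bounds of Theorem \ref{Compr} coincide.

\begin{Cor}
If $R(H)\leqslant\frac12$, then $R(H\wr\Z)=R(H)$. If $R_H(H)\leqslant\frac12$, then $R_{H\wr\Z}(H\wr\Z)=R_H(H)$.\qed
\end{Cor}

For instance, Arzhantseva, Guba and Sapir \cite{AGS} showed that both compressions of Thompson's group $F$ equal $\frac12$. The same therefore holds for $F\wr\Z$, $(F\wr\Z)\wr\Z$, and so on. For $F\wr\Z$, the bounds of \cite{SV} give only the intervals $[\frac13,\frac12]$ and $[\frac14,\frac12]$.

Above $\frac12$, finer embeddings do better than Theorem \ref{Compr}. Naor and Peres \cite[Theorem 1.2]{NP} prove that $R(H\wr\Z)\geqslant2R(H)/(2R(H)+1)$ when $H$ is finitely generated and $R(H)\geqslant\frac12$. For further results on the equivariant exponent, see Brieussel and Zheng \cite[Section 7]{BZ}.

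\begin{thebibliography}{CSV12}

\bibitem[AGS06]{AGS} G.~Arzhantseva, V.~Guba and M.~Sapir, Metrics on diagram groups and uniform embeddings in a Hilbert space, \emph{Comment. Math. Helv.} 81 (2006), 911--929.

\bibitem[BZ21]{BZ} J.~Brieussel and T.~Zheng, Speed of random walks, isoperimetry and compression of finitely generated groups, \emph{Ann. of Math.} 193 (2021), 1--105.

\bibitem[CN05]{CN} I.~Chatterji and G.~Niblo, From wall spaces to CAT(0) cube complexes, \emph{Internat. J. Algebra Comput.} 15 (2005), 875--885.

\bibitem[Cor13]{Cor} Y.~Cornulier, Group actions with commensurated subsets, wallings and cubings, arXiv:1302.5982.

\bibitem[CSV08]{CSV08} Y.~de Cornulier, Y.~Stalder and A.~Valette, Proper actions of lamplighter groups associated with free groups, \emph{C. R. Math. Acad. Sci. Paris} 346 (2008), 173--176.

\bibitem[CSV12]{CSV12} Y.~Cornulier, Y.~Stalder and A.~Valette, Proper actions of wreath products and generalizations, \emph{Trans. Amer. Math. Soc.} 364 (2012), 3159--3184.

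\bibitem[Gen17]{Gen} A.~Genevois, Lamplighter groups, median spaces, and Hilbertian geometry, arXiv:1705.00834.

\bibitem[GK04]{GK} E.~Guentner and J.~Kaminker, Exactness and uniform embeddability of discrete groups, \emph{J. London Math. Soc.} 70 (2004), 703--718.

\bibitem[HP98]{HP} F.~Haglund and F.~Paulin, Simplicit\'e de groupes d'automorphismes d'espaces \`a courbure n\'egative, \emph{Geom. Topol. Monogr.} 1 (1998), 181--248.

\bibitem[Nic04]{Nic} B.~Nica, Cubulating spaces with walls, \emph{Algebr. Geom. Topol.} 4 (2004), 297--309.

\bibitem[NP08]{NP} A.~Naor and Y.~Peres, Embeddings of discrete groups and the speed of random walks, \emph{Int. Math. Res. Not.} (2008); arXiv:0708.0853.

\bibitem[NR98]{NR} G.~Niblo and M.~Roller, Groups acting on cubes and Kazhdan's property (T), \emph{Proc. Amer. Math. Soc.} 126 (1998), 693--699.

\bibitem[Sag95]{Sag} M.~Sageev, Ends of group pairs and non-positively curved cube complexes, \emph{Proc. London Math. Soc.} 71 (1995), 585--617.

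\bibitem[SV06]{SV} Y.~Stalder and A.~Valette, Wreath products with the integers, proper actions and Hilbert space compression, arXiv:math/0603479 (2006).

\bibitem[Wis04]{Wise} D.~Wise, Cubulating small cancellation groups, \emph{Geom. Funct. Anal.} 14 (2004), 150--214.

\end{thebibliography}

\end{document}
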